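\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Inertial algorithms of Nesterov type in smooth non-convex minimization: the sharp stepsize range and the limit case $\beta=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study the gradient method with stepsize $s$ and inertial coefficients $\beta n/(n+\alpha)$ for a non-convex function $g$ with $L_g$-Lipschitz gradient. For $\beta<1$ we prove convergence under the Kurdyka-{\L}ojasiewicz property whenever $sL_g<\min\{4(1-\beta),2(1+\beta)/(1+2\beta)\}$. Real analytic examples show that this bound cannot be increased, and that for $\beta=1$, which is Nesterov's method, no bound on $sL_g$ suffices. Nevertheless, if $g$ is coercive and real analytic, or coercive, smooth and semi-algebraic, then for $\alpha>3/2$ and all small stepsizes Nesterov's iterates have finite length and converge to a critical point. We also prove finite length of the bounded solutions of $\ddot x+\frac\alpha t\dot x+\n g(x)=0$ for $\alpha>2$. Both thresholds on $\alpha$ are optimal for finite length. The main tool is a Lipschitz vector field that replaces the field $x-x^*$ of the convex theory.

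\section{Introduction}

The convergence theory of inertial methods is well developed in two situations: when the objective is convex, and when the inertial coefficients stay away from $1$. Nesterov's method \cite{Nes} applied to a non-convex function belongs to neither. In this paper we treat that case, and we also determine how large the stepsize may be in the second situation.

Let $g:\R^m\to\R$ be differentiable. For the problem $\inf_{x\in\R^m}g(x)$ and starting points $x_0,x_{-1}\in\R^m$ we consider the algorithm
\begin{equation}\label{alg}
y_n=x_n+\beta_n(x_n-x_{n-1}),\qquad x_{n+1}=y_n-s\n g(y_n),\qquad \beta_n=\frac{\beta n}{n+\alpha},
\end{equation}
where $\alpha>0$, $\beta\in(0,1]$ and $s>0$. L\'aszl\'o \cite[Theorem 1]{L} proved that $(x_n)$ converges to a critical point under the following assumptions: $g$ is bounded from below and has an $L_g$-Lipschitz gradient, $\beta<1$, $sL_g<2(1-\beta)$, and $H(x,y)=g(x)+\frac12|y-x|^2$ has the Kurdyka-{\L}ojasiewicz (KL) property at $(x^*,x^*)$ for a cluster point $x^*$. Proximal versions are studied in \cite{L2}. For $s=1/L_g$, L\'aszl\'o's condition reads $\beta<1/2$, while the descent estimate of Wen, Chen and Pong \cite{WCP} allows $\beta<1/\sqrt2$. Josz, Lai and Li \cite{JLL} handle semi-algebraic functions with locally Lipschitz gradients, for constant momentum smaller than $1$ and small stepsizes.

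Our first result replaces $2(1-\beta)$ by
\[
h^*(\beta)=\min\Big\{4(1-\beta),\ \frac{2(1+\beta)}{1+2\beta}\Big\}.
\]
This is larger for every $\beta\in(0,1)$, and for $s=1/L_g$ it allows $\beta<3/4$. The second term is the familiar stability limit on quadratics. We show that convergence can fail whenever $sL_g>h^*(\beta)$, even for coercive real analytic $g$. Since $h^*(1)=0$, no stepsize rule in terms of $L_g$ extends L\'aszl\'o's theorem to $\beta=1$.

The case $\beta=1$ is modelled by the system of Su, Boyd and Cand\`es \cite{SBC},
\begin{equation}\label{ode}
\ddot x(t)+\frac\alpha t\dot x(t)+\n g(x(t))=0 .
\end{equation}
For convex $g$, convergence of the iterates and of the trajectories is known for $\alpha>3$ \cite{CD,ACPR} and, more recently, for $\alpha=3$ \cite{JR,BFN}. Morteza \cite{Mor} constructed unbounded trajectories for every $\alpha<3$. Ryu \cite{Ryu} constructed one of infinite length for $\alpha=3$, with a convex potential whose gradient is not Lipschitz. For non-convex $g$, convergence of the trajectories of \eqref{ode} is stated as an open question in \cite{L}. The earlier results known to us concern special situations such as dimension one \cite{CEG}, damping that decays more slowly than $1/t$ \cite{HJ}, or the damping $\gamma+\alpha/t$ with $\gamma>0$ \cite{BCL}.

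Our second result gives convergence for $\beta=1$ and $\alpha>3/2$ when $g$ is smooth and definable in an o-minimal structure, provided the iterates are bounded and their increments are eventually small. For coercive $g$ both conditions hold for all small $s$. For the same class of functions we answer the question on \eqref{ode} affirmatively, for bounded trajectories and $\alpha>2$. In particular the classical value $\alpha=3$ is covered in both settings.

The difficulty is that the damping $\alpha/t$ dissipates only kinetic energy, and slowly. In the convex theory one converts potential energy into kinetic energy by differentiating $\ip{x-x^*}{\dot x}$ and using an inequality $g(x)-g(x^*)\le\kappa\ip{\n g(x)}{x-x^*}$; see \cite{SBC,ADR}. We construct a substitute for the field $\kappa(x-x^*)$ for every definable $C^1$ function. The construction rests on the finiteness principle of Fefferman and Shvartsman \cite{FS}. Definable Lipschitz selections were studied in \cite{PR}, and Lipschitz vector fields adapted to singular sets go back to Mostowski \cite{Mos}.

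Section 2 contains two abstract results and the convergence proofs. Section 3 gives convergence rates and the counterexamples. The system \eqref{ode} is treated in the Appendix.

\section{Convergence analysis}

Recall that $g$ has the \emph{KL property} at $x^*$ if there are a neighborhood $U$ of $x^*$, a number $\eta>0$ and a continuous concave function $\varphi$ on $[0,\eta)$, with $\varphi(0)=0$ and with a continuous positive derivative on $(0,\eta)$, such that
\[
\varphi'(g(x)-g(x^*))\,|\n g(x)|\ge1\qquad\text{whenever }x\in U\text{ and }0<g(x)-g(x^*)<\eta .
\]
By restriction to the diagonal, the KL property of $H$ at $(x^*,x^*)$ implies that of $g$ at $x^*$.

We call $g$ \emph{tame} if its restrictions to closed balls are definable in an o-minimal structure on the real field \cite{vdD}. Real analytic functions, semi-algebraic functions and functions built from polynomials, $\exp$ and $\log$ are tame.

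The main results of this section are the following.

\begin{theorem}\label{T1}
Let $g$ be bounded from below, with $L_g$-Lipschitz gradient. Let $\alpha>0$, $\beta\in(0,1)$ and $0<sL_g<h^*(\beta)$. If $g$ has the KL property at a cluster point $x^*$ of the sequence generated by \eqref{alg}, then $\sum_n|x_{n+1}-x_n|<\infty$, $x_n\to x^*$ and $\n g(x^*)=0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $g$ be tame and of class $C^5$, and let $\beta=1$ and $\alpha>3/2$. Let $B$ be a closed ball, let $L_B>0$ be a Lipschitz constant of $\n g$ on $B$, and let $0<s_1<4/(3L_B)$.
\begin{itemize}
\item[(i)] There is $\ep_0>0$ with the following property. If $s\le s_1$, $y_n\in B$ for all large $n$, and $\limsup|x_{n+1}-x_n|<\ep_0$, then $\sum_n|x_{n+1}-x_n|<\infty$ and $(x_n)$ converges to a critical point of $g$.
\item[(ii)] There is $s_0>0$ such that for $s\le s_0$ the condition on the $\limsup$ in (i) may be omitted.
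\item[(iii)] If $g$ is coercive, then for every $x_0$ the conclusion of (i) holds for all sufficiently small $s$.
\end{itemize}
\end{theorem}

\subsection{An abstract result for tame functions}

A \emph{Dini function} is a positive nondecreasing function $\nu$ on an interval $(0,e_0)$ with $\int_0\nu(e)\,de/e<\infty$. In the next statement $e$ should be thought of as the current energy of a trajectory.

\begin{theorem}\label{TV}
Let $g$ be tame and of class $C^1$, let $B$ be a closed ball, let $\kappa\in(0,1)$ be rational and let $\ep>0$. There are a constant $C$ and a Dini function $\nu$ such that, for every small $e>0$, some $C$-Lipschitz map $V:B\to\R^m$ satisfies $|V|\le\nu(e)$ and, for all $x,y\in B$,
\begin{align}
\ip{V(x)-V(y)}{x-y}&\le(\kappa+\ep)|x-y|^2,\label{V1}\\
\ip{\n g(x)}{V(x)}&\ge\min\{g(x),e\}-\ep\big(e+|g(x)|+e^\kappa|\n g(x)|\big).\label{V2}
\end{align}
\end{theorem}

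We use the following result \cite[Theorem 1.1]{FS}, in which $N=2^m$.

\medskip\noindent\textbf{Finiteness principle.} \emph{There is $\Gamma=\Gamma(m)\ge1$ with the following property. Let $F$ assign a nonempty compact convex subset of $\R^m$ to each point of a metric space. If $F$ has an $\ell$-Lipschitz selection on every set of at most $N$ points, then it has a $\Gamma\ell$-Lipschitz selection on the whole space.}

\medskip We also use three standard facts on o-minimal structures \cite{vdD}.
\begin{itemize}
\item Definable choice holds.
\item In a definable family of functions of one variable, each function is $C^1$ and monotone on each of a bounded number of intervals, which cover its domain up to finitely many points. In particular, a bounded definable $f$ on $(0,1)$ satisfies $\int_0|f'|<\infty$ and $ef'(e)\to0$ as $e\to0$.
\item In a definable family of sets, the number of connected components is bounded. Two points of the same component are joined in it by a path from a fixed definable family (Hardt triviality and triangulation).
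\end{itemize}

The proof of Theorem \ref{TV} has three parts, which we outline first.

1. On sets of $N$ points, a suitable field is obtained by differentiating a worst configuration with respect to $\log e$.

2. A direct application of the finiteness principle would multiply $\kappa$ by $\Gamma$. To avoid this loss we build an explicit field $V_0$ that satisfies \eqref{V1}.

3. On every set of $N$ points, a field satisfying \eqref{V2} differs from $V_0$ by a map with small Lipschitz constant. The finiteness principle is applied only to this difference.

\medskip
Fix an integer $M\ge2$. In this subsection the constants $C$ depend on neither $e$ nor $M$, and $e$ is small in terms of $M$. Let $\BB$ be the closed unit ball, and put
\[
\lambda=e^{\kappa/(10M)},\qquad r_j=\lambda^{10j}=e^{j\kappa/M}\quad(1\le j<M),\qquad\omega(x)=e+|g(x)|,
\]
\[
J(x,y)=\#\{1\le j<M:|x-y|\le r_j\}.
\]
We equip $B$ with the metric $\rho$ given by $\rho(x,y)=|x-y|+e^\kappa$ for $x\ne y$.

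\begin{lemma}\label{Lfin}
There is a Dini function $\nu_0$, depending on $M$, such that for small $e$ every set $S\subseteq B$ of at most $N$ points carries a map $U:S\to\R^m$ with $|U|\le\nu_0(e)$ and
\begin{equation}\label{U}
\Big|U(x)-U(y)-\frac\kappa MJ(x,y)(x-y)\Big|\le\frac2M\rho(x,y),\qquad\ip{\n g}{U}\ge\min\{g,e\}-\frac\omega M .
\end{equation}
\end{lemma}

\begin{proof}
Let $a(e,S)\in[0,\infty]$ be the least value of $\max|U|$ subject to \eqref{U}. The function $\nu_1(e)=\min\{1,\sup_Sa(e,S)\}$ is definable. Choose definable curves $x_1(e),\dots,x_N(e)$ in $B$ such that $S(e)=\{x_i(e)\}$ satisfies $a(e,S(e))\ge\nu_1(e)/2$. We claim that $U(x_i(e))=ex_i'(e)$ satisfies \eqref{U} for small $e$.

Let $u=x_i-x_j$ be nonzero for small $e$, and let $q=\lim_{e\to0}e|u|'/|u|\in[0,\infty]$. By l'H\^opital's rule, $\log|u|/\log e\to q$. Suppose that $q\le\kappa$. Then $|\kappa J(x_i,x_j)/M-q|\le\kappa/M$. Moreover $eu'=qu+o(|u|)$, because $u/|u|$ is bounded. If instead $q>\kappa$, then $u$ and $eu'$ are both $o(e^\kappa)$. In both cases the first inequality in \eqref{U} follows.

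Now let $u=g\circ x_i$, so that $\ip{\n g}{U}=eu'$. If $u/e$ is bounded, then $eu'=u+o(e)$. Otherwise $|u|/e\to\infty$ while $u$ is bounded, so $eu'=qu+o(|u|)$ for some $q\in[0,1]$. If $u<0$, then $qu\ge u$. If $u>0$, then $qu\ge0$ and $e=o(\omega)$. This proves the second inequality.

Consequently $\nu_1(e)\le2e\max_i|x_i'(e)|$, and so $\int_0\nu_1(e)\,de/e<\infty$. Being monotone near $0$, the function $\nu_1$ is nondecreasing there and tends to $0$. We take $\nu_0(e)=\nu_1(e)+e$.
\end{proof}

Next we describe the directions in which a point can move without changing $g$ much. Call a map $W:S\to\R^m$, with $S\subseteq B$, \emph{admissible} if it is $1$-Lipschitz for $\rho$, $|W|\le1$ and $|\ip{\n g}{W}|\le\omega$. For $x\in B$ put
\[
\sigma(x)=\bigcap_{S\ni x,\ \#S\le N+1}\{W(x):W\text{ is admissible on }S\}.
\]
Sets of this kind are common in work on Whitney's problem; compare \cite{FS}. The set $\sigma(x)$ is definable in $(x,e)$, compact, convex and symmetric. It contains a neighborhood of $0$, since small constant maps are admissible. It is therefore the unit ball of a norm $\|\cdot\|_x$.

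Apply the finiteness principle with the constraint at $x$ replaced by a single vector $w\in\sigma(x)$. We obtain a map $W:B\to\R^m$ such that
\begin{equation}\label{ext}
W(x)=w,\quad W\text{ is $\Gamma$-Lipschitz for }\rho,\quad|\ip{\n g}{W}|\le\omega,\quad W(y)\in\Gamma\sigma(y)\text{ for all }y\in B.
\end{equation}
The last property holds because $W/\Gamma$ is admissible on $B$.

\begin{lemma}\label{Llen}
For every definable family of continuous paths $z:[0,1]\to B$ there is $C$ such that, for all its members, all $x\in B$ and all $e<1/2$,
\[
\int_0^1\Big(\|z'(t)\|_{z(t)}+\frac{|z'(t)|}{|z(t)-x|+e^\kappa}\Big)dt\le C\log\frac1e .
\]
\end{lemma}

\begin{proof}
The norm $\|\cdot\|_z$ is the supremum of the norms associated with the individual sets $S$. Choose definably a set $S(t)=\{x_0(t),\dots,x_N(t)\}$, with $x_0=z$, whose norm of $z'(t)$ is at least half of this supremum. For all but finitely many $t$, the assignment $x_i(t)\mapsto x_i'(t)$ is a well-defined map on $S(t)$. It becomes admissible after division by
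\[
A(t)=\sum_i|x_i'|+\sum_{i,j}\frac{|x_i'-x_j'|}{|x_i-x_j|+e^\kappa}+\sum_i\frac{|(g\circ x_i)'|}{e+|g\circ x_i|}.
\]
Hence $\|z'\|_z\le2A$. A bounded scalar function $u$ with a bounded number of $C^1$ monotone pieces satisfies $\int|u'|/(|u|+e)\le C\log(1/e)$. Apply this to $g\circ x_i$ and to the coordinates of $x_i$, $x_i-x_j$ and $z-x$, noting that $e\le e^\kappa$.
\end{proof}

We write $P_X$ for the orthogonal projection onto a subspace $X$.

\begin{lemma}\label{Lpi}
There are smooth monotone maps $\pi_j:\R^m\to\R^m$, $1\le j<M$, such that $|\pi_j(x)-x|\le Cr_j$ and $\|D\pi_j(x)\|\le C$ on $B$, with the following property. For each $x\in B$, all but at most $C$ indices $j$ are \emph{good for $x$}, meaning that some subspace $X$ satisfies
\[
X\cap\lambda^{-4}r_j\BB\subseteq\sigma(x)\qquad\text{and}\qquad\|P_{X^\perp}D\pi_j(y)\|\le C\lambda\quad\text{whenever }|y-x|\le r_j .
\]
\end{lemma}

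\begin{proof}
\textbf{Step I. The maps.} For $z\in B$ let $\rk_j(z)$ be the least dimension of a subspace $X'$ with $\sigma(z)\subseteq X'+\lambda^4r_j\BB$. Define the convex function
\[
\psi_j(y)=\sup_{z\in B}\big\{\ip yz-\tfrac12|z|^2-3r_j^2\rk_j(z)\big\}.
\]
Let $\pi_j$ be the convolution of $\n\psi_j$ with a fixed nonnegative mollifier, scaled to have support in $r_j\BB$. Then $\pi_j$ is monotone.

At a point $y$ of differentiability, $\n\psi_j(y)$ is a limit of nearly optimal points $z$, that is, of near minimizers of $\frac12|y-z|^2+3r_j^2\rk_j(z)$. Suppose that $x\in B$ and $|y-x|\le2r_j$. Comparison with $z=x$ shows that all nearly optimal points satisfy
\begin{equation}\label{near}
\rk_j(z)\le\rk_j(x),\qquad|z-x|\le C_1r_j,
\end{equation}
where $C_1=C_1(m)$. Hence $|\n\psi_j(y)-x|\le C_1r_j$, which gives the two bounds on $\pi_j$.

\textbf{Step II. Few transversal scales.} Fix $x\in B$. By John's theorem, $\sigma(x)$ contains a centered ellipsoid and is contained in its dilate by $\sqrt m$. Let $a_1\ge\dots\ge a_m$ be its semi-axes, and put $a_0=\infty$. For $0\le d\le m$ let $X_d$ be the span of the first $d$ axes, and let $P=P_{X_d^\perp}$. Let $Y_d$ be the set of $z\in B$ such that
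\[
e^\kappa\le|z-x|\le\lambda^3a_d,\qquad|P(z-x)|\ge\lambda^2|z-x|,\qquad\sigma(z)\subseteq X'+\lambda^3|z-x|\BB
\]
for some subspace $X'$ of dimension at most $d$.

Take $z\in Y_d$ with such an $X'$, and a unit vector $u\in X_d$. Applying \eqref{ext} to $w=a_du$ gives
\[
\dist(a_du,X')\le2\Gamma|z-x|+\Gamma\lambda^3|z-x|\le3\Gamma\lambda^3a_d .
\]
It follows that $\dim X'=d$ and $\|P_{X'}-P_{X_d}\|\le3\Gamma\lambda^3$; for $d=0$ this is trivial. Therefore every vector $\xi$ satisfies
\[
|P\xi|\le\lambda^3|z-x|\,\|\xi\|_z+3\Gamma\lambda^3|\xi| .
\]
Along a definable path in $Y_d$ we obtain
\[
\Big|\frac d{dt}\log|P(z-x)|\Big|\le\lambda\Big(\|z'\|_z+3\Gamma\frac{|z'|}{|z-x|}\Big).
\]
The sets $Y_d$ belong to one definable family, with $e,\lambda,x,X_d,a_d$ as independent parameters, and this family does not involve $M$. By Lemma \ref{Llen}, the variation of $\log|P(z-x)|$ on a connected component of $Y_d$ is at most $C\lambda\log(1/e)\le\log2$. Thus the values of $|P(z-x)|$ on $Y_d$ lie in at most $C$ intervals of the form $[a,2a]$.

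\textbf{Step III. The good indices.} Discard $j$ if some $a_i$ lies in $[\lambda^5r_j,\lambda^{-4}r_j]$, or if one of the intervals from Step II, for some $d$, meets $(\lambda r_j,C_1r_j]$. Since $r_{j+1}=\lambda^{10}r_j$, at most $C$ indices are discarded.

For a remaining index $j$ let $d=\#\{i\ge1:a_i>\lambda^{-4}r_j\}$ and $X=X_d$. Then $X\cap\lambda^{-4}r_j\BB\subseteq\sigma(x)$ and $\rk_j(x)\le d$. Suppose that $z$ satisfies \eqref{near} and $|P(z-x)|>\lambda r_j$. Then $\lambda r_j<|z-x|\le C_1r_j$, and each of the conditions defining $Y_d$ holds. This contradicts the choice of $j$. Hence $|P(\n\psi_j(y)-x)|\le\lambda r_j$ for almost every $y$ with $|y-x|\le2r_j$. Differentiating the convolution gives the required bound on $PD\pi_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Put
\[
V_0(x)=\frac\kappa M\sum_{j=1}^{M-1}\big(x-\pi_j(x)\big).
\]
This field is $C$-Lipschitz on $B$ and $|V_0|\le Cr_1$. Since the $\pi_j$ are monotone, $\ip{V_0(x)-V_0(y)}{x-y}\le\kappa|x-y|^2$.

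Let $S\subseteq B$ have at most $N$ points. Call $j$ \emph{regular} if it is good for all points of $S$ and no distance between two points of $S$ lies in $(r_j,r_j/\lambda)$. At most $C$ indices are not regular, and for them we put $\xi_j=0$.

For regular $j$, the relation $|x-y|\le r_j$ is an equivalence relation on $S$. In each class choose a point $c$, a subspace $X$ given by Lemma \ref{Lpi} at $c$, and an orthonormal basis $(u_i)$ of $X$. By \eqref{ext}, rescaled, there are fields $F_i$ such that
\[
F_i(c)=u_i,\qquad|F_i(x)-F_i(y)|\le\Gamma\lambda^4r_j^{-1}\rho(x,y),\qquad|\ip{\n g}{F_i}|\le\lambda^4r_j^{-1}\omega .
\]
For $x$ in the class of $c$ put
\[
\xi_j(x)=\sum_i\ip{\pi_j(x)-\pi_j(c)}{u_i}F_i(x).
\]
Then $|\xi_j|\le Cr_j$ and $|\ip{\n g}{\xi_j}|\le C\lambda^4\omega$. If $x,y$ lie in the same class, then
\[
\xi_j(x)-\xi_j(y)=P_X(\pi_j(x)-\pi_j(y))+O(\lambda^4\rho(x,y))=\pi_j(x)-\pi_j(y)+O(\lambda\rho(x,y)).
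\]
If they lie in different classes, then $r_j\le\lambda|x-y|$. In both cases the map $f_j(x)=x-\pi_j(x)+\xi_j(x)$ satisfies
\[
f_j(x)-f_j(y)=\mathbf 1_{\{|x-y|\le r_j\}}(x-y)+O(\lambda\rho(x,y)).
\]
For an index that is not regular, the same formula holds with error $O(\rho(x,y))$.

Let $\xi=\frac\kappa M\sum_j\xi_j$, and take $U$ from Lemma \ref{Lfin}. Summing over $j$ and using \eqref{U} and $\lambda\le1/M$, we find that $U-\xi-V_0$ is $(C/M)$-Lipschitz for $\rho$ on $S$. This map is a selection on $S$ of
\[
F(x)=\Big\{w:\ |V_0(x)+w|\le\nu_0(e)+Cr_1,\quad\ip{\n g(x)}{V_0(x)+w}\ge\min\{g(x),e\}-\frac2M\omega(x)\Big\}.
\]
These sets are compact and convex, and they do not depend on $S$. By the finiteness principle, $F$ has a selection $Z$ on $B$ that is $\ell$-Lipschitz for $\rho$, with $\ell=C/M$.

Define $\tilde Z$ coordinatewise by $\tilde Z^i(x)=\inf_{y\in B}(Z^i(y)+\ell|x-y|)$. Then $\tilde Z$ is $\sqrt m\,\ell$-Lipschitz for the Euclidean metric, and $|\tilde Z-Z|\le\sqrt m\,\ell e^\kappa$. If $M$ is large in terms of $\ep$, the field $V=V_0+\tilde Z$ has all the required properties, with $\nu(e)=\nu_0(e)+Ce^{\kappa/M}$.
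\end{proof}

\subsection{An abstract convergence result}

The next lemma will be applied both to \eqref{alg} and to \eqref{ode}.

\begin{lemma}\label{Labs}
Let $\E(T)\ge0$ be nonincreasing with limit $0$ at infinity. Let $p>2$, $\delta>0$ and $e_T=\E(T)+T^{-2-\delta}$. Assume that for all $\Lambda\in(1,2)$ and $\ep>0$ there is a Dini function $\nu$ such that, for large $T$,
\begin{equation}\label{rec}
(\Lambda-1)\E(\Lambda T)\le\frac\Lambda p\big(\E(T)-\E(\Lambda T)\big)+\ep e_T+\frac{\nu(e_T)^2}{T^2}.
\end{equation}
Then $\int^\infty\sqrt{\E(T)}\,dT<\infty$. In particular $\sum_i2^i\sqrt{\E(2^i)}<\infty$ and $\E(T)=o(T^{-2})$.
\end{lemma}

\begin{proof}
Since $p>2$, we can choose $\Lambda$ with $\Lambda^2<1+p(1-1/\Lambda)$. Put $\ell_i=\Lambda^i\sqrt{\E(\Lambda^i)}$. If $\ep$ is small, \eqref{rec} gives, for some $q<1$ and all large $i$,
\[
\ell_{i+1}\le q\ell_i+C\Lambda^{-i\delta/2}+C\nu(e_{\Lambda^i}).
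\]
Hence $(\ell_i)$ is bounded, and so $e_{\Lambda^i}\le C\Lambda^{-2i}$. Because $\nu$ is a Dini function, $\sum_i\nu(e_{\Lambda^i})<\infty$. The same inequality now gives $\sum_i\ell_i<\infty$, and the claims follow from the monotonicity of $\E$.
\end{proof}

\subsection{The convergence of the numerical method for $\beta<1$}

From now on we replace $g$ by $sg$. Thus the stepsize is $1$, and the Lipschitz constant of the gradient is $h=sL_g$. We write
\[
v_n=x_n-x_{n-1},\qquad w_n=\beta_nv_n,\qquad G_n=\n g(y_n),\qquad d_n=y_{n+1}-y_n,
\]
and $\Delta a_n=a_{n+1}-a_n$ for any sequence. The algorithm reads
\begin{equation}\label{it}
v_{n+1}=w_n-G_n,\qquad d_n=w_{n+1}-G_n .
\end{equation}

In place of the descent lemma we use the interpolation inequality for functions with $h$-Lipschitz gradient on $\R^m$:
\begin{equation}\label{int}
g(y)-g(x)\le\tfrac12\ip{\n g(x)+\n g(y)}{y-x}+\tfrac h4|y-x|^2-\tfrac1{4h}|\n g(y)-\n g(x)|^2 .
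\end{equation}
Conversely, if values and gradients prescribed on any subset of $\R^m$ satisfy \eqref{int} for all pairs of points, then they extend to a function on $\R^m$ with $h$-Lipschitz gradient. See \cite{W,LG}, and \cite{THG} for the use of this inequality in optimization.

We also note that, with constant momentum $\beta\in(0,1]$, the iteration on $\frac\mu2|y|^2$ has characteristic polynomial $z^2-(1-\mu)((1+\beta)z-\beta)$. Its roots lie in the open unit disc when
\begin{equation}\label{stab}
0<\mu<\frac{2(1+\beta)}{1+2\beta}.
\end{equation}

\begin{lemma}\label{Ldec}
Let $\beta\in(0,1)$ and $0<h<h^*(\beta)$. There are a quadratic form $S$ and $c_0>0$ such that $E_n=g(y_n)+S(v_n,v_{n+1})$ satisfies, for all large $n$,
\[
E_n-E_{n+1}\ge c_0\big(|v_n|^2+|v_{n+1}|^2\big)\qquad\text{and}\qquad E_n\ge\inf g .
\]
\end{lemma}

\begin{proof}
By \eqref{it} and \eqref{int}, we have $g(y_n)-g(y_{n+1})\ge Q_n(v_n,v_{n+1},v_{n+2})$, where the quadratic forms $Q_n$ converge to the form $Q$ given by
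\[
4hQ(a,b,c)=2h\ip{c+(1-\beta)b-\beta a}{d}-h^2|d|^2+|c-d|^2,\qquad d=(1+\beta)b-\beta a .
\]
Write $\simeq$ for equality up to a term $S(a,b)-S(b,c)$ with $S$ quadratic. Then $|a|^2\simeq|b|^2\simeq|c|^2$ and $\ip ab\simeq\ip bc$. Expanding, we find
\begin{align*}
4hQ&\simeq P_0|b|^2+P_1|b-a|^2+\beta(1-h)|a-2b+c|^2\\
&\simeq\tfrac14P_0|a+b|^2+\tfrac14P_2|a-b|^2+\beta(h-1)|a-c|^2,
\end{align*}
where
\begin{gather*}
P_0=h\big(4(1-\beta)-h\big),\qquad P_2=4(1+\beta)^2-h^2(1+2\beta)^2,\\
P_1=(1-\beta)^2+(5\beta-1)h-\beta(1+\beta)h^2 .
\end{gather*}
The assumption on $h$ says exactly that $P_0>0$ and $P_2>0$. As a function of $h$, the coefficient $P_1$ is concave, with values $(1-\beta)^2$ at $0$ and $2\beta$ at $1$. So it is positive on $[0,1]$. We use the first expression if $h\le1$ and the second if $h\ge1$. In either case there are $S$ and $c_0>0$ with
\[
Q(a,b,c)+S(a,b)-S(b,c)\ge2c_0(|a|^2+|b|^2+|c|^2).
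\]
Since $Q_n\to Q$, the first claim follows.

For the second claim, run the method with constant momentum $\beta$ on $\frac h2|y|^2$, starting with $v_0=a$ and $y_0=(\beta a-b)/h$, so that $v_1=b$. By \eqref{stab} the corresponding energies decrease to $0$. Hence
\[
\tfrac1{2h}|\beta a-b|^2+S(a,b)\ge2c_0(|a|^2+|b|^2).
\]
For the original sequence this gives $\frac1{2h}|G_n|^2+S(v_n,v_{n+1})\ge0$ for large $n$. Finally, $g(y_n)\ge\inf g+\frac1{2h}|G_n|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We follow the usual KL argument \cite{ABS}. Put $\mu_n=(|v_n|^2+|v_{n+1}|^2)^{1/2}$, so that $|G_n|+|d_n|\le C\mu_n$. Lemma \ref{Ldec} gives $\mu_n\to0$. Hence $x^*$ is a critical point and a cluster point of $(y_n)$, and $\E_n=E_n-g(x^*)$ eventually decreases to $0$. If $\E_n=0$ for some large $n$, the sequence is eventually constant. Assume that this is not the case.

Let $\tilde\varphi(t)=2\varphi(t/2)+2\sqrt t$, and let $n$ be large with $y_n\in U$. If $g(y_n)-g(x^*)\ge\E_n/2$, then $\varphi'(\E_n/2)|G_n|\ge1$. Otherwise $\E_n\le2S(v_n,v_{n+1})\le C\mu_n^2$. In both cases
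\begin{equation}\label{kl}
\tilde\varphi'(\E_n)\,\mu_n\ge c>0 .
\end{equation}
Concavity and Lemma \ref{Ldec} now give
\begin{equation}\label{len}
|v_n|+|d_n|\le C\big(\tilde\varphi(\E_n)-\tilde\varphi(\E_{n+1})\big).
\end{equation}
Choose $k$ so that $|y_k-x^*|+C\tilde\varphi(\E_k)$ is smaller than the radius of a ball about $x^*$ contained in $U$. By induction, $y_n\in U$ for all $n\ge k$. Summing \eqref{len} proves the theorem.
\end{proof}

\subsection{The convergence of the numerical method for $\beta=1$}

Here the error term $\frac h4|d_n|^2$ in \eqref{int} is larger than the dissipation, so we use a quadrature formula of higher order. Put $\tau_n=1-\beta_n=\alpha/(n+\alpha)$ and $\bar G_n=G_n+G_{n+1}$, and define
\begin{gather*}
\Phi_n=g(y_n)+\tfrac12|v_n|^2,\qquad D_n=\tau_n|v_n|^2+\tfrac14|\bar G_n|^2+\tfrac1{24}|G_{n+2}-G_n|^2,\\
\gamma_n^2=|G_n|^2+|G_{n+1}|^2+|G_{n+2}|^2 .
\end{gather*}

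\begin{lemma}\label{Len}
Let $\beta=1$ and $\alpha>0$. Assume that $\|\n^2g\|\le h<4/3$ on a closed ball $B$, and that the derivatives of $g$ of orders $3$, $4$, $5$ are bounded there by $K$. There are $\ep_1,C>0$, depending only on $h$, $K$ and $B$, with the following property. Suppose that $\ep\le\ep_1$, $k<l$, $\tau_k\le\ep^2$, and that $y_n\in B$ and $|v_n|\le\ep$ for $k\le n\le l+3$. Put $b_n=\gamma_n^2+\gamma_n|v_n|+\ep|v_n|^2$. Then, with sums over $k\le n<l$,
\begin{align}
\sum\big(|G_n|^2+|d_n|^4\big)&\le C\Big(\sum D_n+b_k+b_l\Big),\label{L1}\\
\Big|\Phi_k-\Phi_l-\sum D_n\Big|&\le C\Big(\ep\sum D_n+b_k+b_l\Big).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Sigma=\sum D_n+b_k+b_l$. By \eqref{it}, $|G_n|\le2\ep$ and $|d_n|\le3\ep$ for $k\le n\le l+2$. For $i\in\{k,l\}$ and $0\le j\le2$, the quantities $|G_{i+j}|^2$, $|d_{i+j}|^3$ and $\tau_{i+j}|v_{i+j}|^2$ are $O(b_i)$. So the index shifts below cost only $O(b_k+b_l)$. From \eqref{it} we also get
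\begin{equation}\label{dd}
\Delta w_n=-G_n-\tau_{n+1}v_{n+1},\qquad\Delta d_n=G_n-2G_{n+1}-\tau_{n+2}v_{n+2}.
\end{equation}
Let $H_n=\n^2g(y_n)$, $u_n=d_n+d_{n+1}$ and $\delta_n=|d_n|+|d_{n+1}|$. Taylor expansion at $y_{n+1}$ gives
\begin{align}
G_{n+2}-2G_{n+1}+G_n&=H_{n+1}\Delta d_n+O(\delta_n^2),\label{ta1}\\
G_{n+2}-G_n&=H_{n+1}u_n+O(\delta_n|\Delta d_n|+\delta_n^3).\label{ta2}
\end{align}

\textbf{Step I. Proof of \eqref{L1}.} By \eqref{dd},
\[
\Delta u_n=\bar G_n-2\bar G_{n+1}-\tau_{n+2}v_{n+2}-\tau_{n+3}v_{n+3},
\]
so $\sum|\Delta u_n|^2\le C\Sigma$. Place the origin at the center of $B$ and write $|u_n|^4=\ip{|u_n|^2u_n}{\Delta(y_n+y_{n+1})}$. Summation by parts gives
\[
\sum|u_n|^4\le C(b_k+b_l)+C\sum(|u_n|^2+|u_{n+1}|^2)|\Delta u_n| .
\]
By Young's inequality, $\sum|u_n|^4\le C\Sigma$. Since $2d_n=u_n-\Delta d_n$, it follows from \eqref{dd} that
\begin{equation}\label{d4}
\sum|d_n|^4\le C\Sigma+C\ep^2\sum|G_n|^2 .
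\end{equation}
The left side of \eqref{ta1} equals $\bar G_n+\bar G_{n+1}-4G_{n+1}$, while $\Delta d_n=\bar G_n-3G_{n+1}-\tau_{n+2}v_{n+2}$. Therefore
\[
(4-3h)|G_{n+1}|\le C\big(|\bar G_n|+|\bar G_{n+1}|+\tau_{n+2}|v_{n+2}|+\delta_n^2\big).
\]
Thus $\sum|G_n|^2\le C\Sigma+C\sum|d_n|^4$. Together with \eqref{d4}, this proves \eqref{L1} if $\ep_1$ is small.

\textbf{Step II. Proof of \eqref{L2}.} The trapezoidal rule with endpoint correction gives
\[
g(y_{n+1})-g(y_n)=\tfrac12\ip{\bar G_n}{d_n}-\tfrac1{12}\ip{(H_{n+1}-H_n)d_n}{d_n}+O(|d_n|^5).
\]
We substitute the identities
\begin{align*}
\tfrac12\ip{\bar G_n}{d_n}&=\tfrac12\big(|w_n|^2-|v_{n+1}|^2\big)-\tfrac14|\bar G_n|^2-\tfrac12\tau_{n+1}\ip{G_n}{v_{n+1}}\\
&\quad+\Delta\big(\tfrac12\ip{G_n}{w_n}+\tfrac14|G_n|^2\big),\\
\ip{(H_{n+1}-H_n)d_n}{d_n}&=\Delta\ip{H_nd_n}{d_n}-\ip{H_{n+1}u_n}{\Delta d_n}.
\end{align*}
By \eqref{dd} and \eqref{ta2}, the main part of $\ip{H_{n+1}u_n}{\Delta d_n}$ is
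\[
\ip{G_{n+2}-G_n}{G_n-2G_{n+1}}=-\tfrac12|G_{n+2}-G_n|^2+\Delta\big(\tfrac12|G_n|^2+\tfrac12|G_{n+1}|^2-2\ip{G_n}{G_{n+1}}\big).
\]
Also $|w_n|^2=(1-\tau_n)^2|v_n|^2$ and $\ip{H_nd_n}{d_n}=\ip{\Delta G_n}{d_n}+O(|d_n|^3)$. Altogether,
\[
\Delta\Phi_n=-D_n+\Delta R_n+f_n,\qquad R_n=O(b_n),
\]
where
\[
|f_n|\le C\big(\tau_n^2|v_n|^2+(\tau_{n+1}|v_{n+1}|+\tau_{n+2}|v_{n+2}|)\gamma_n+\delta_n|\Delta d_n|^2+\delta_n^3|\Delta d_n|+\delta_n^5\big).
\]
Since $\sqrt{\tau_n}\le\ep$ and $\delta_n\le6\ep$, the estimates \eqref{L1} and \eqref{dd} give $\sum|f_n|\le C\ep\Sigma$. This proves \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The constants of Lemma \ref{Len} can be taken to be the same for all the functions $sg$ with $s\le s_1$. Choose $\ep_0\le\ep_1$ with $C\ep_0\le1/8$.

\textbf{Step I. Energy estimates.} Assume the hypotheses of (i). The sequences $\Phi_n$ and $b_n$ are bounded, so \eqref{L2} gives $\sum D_n<\infty$. By \eqref{L1}, $G_n\to0$ and $d_n\to0$, and hence $v_n\to0$. Lemma \ref{Len} therefore applies with every small $\ep$ once $k$ is large. In particular $\Phi_n$ converges. Subtracting a constant from $g$, we may assume that its limit is $0$.

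Put $\E(T)=\sum_{n\ge T}D_n$, and let $l\to\infty$ in \eqref{L2} and \eqref{L1}. For every $\ep>0$ and all large $n$ and $k$ we obtain
\begin{align}
\big|g(y_n)+\tfrac12|v_n|^2-\E(n)\big|&\le\ep\big(\E(n)+|v_n|^2\big)+C_\ep\gamma_n^2,\label{E1}\\
\sum_{n\ge k}\gamma_n^2&\le C\big(\E(k)+|v_k|^2+|v_{k+1}|^2\big).\label{E2}
\end{align}
For \eqref{E2} we used $\gamma_k\le C(|v_k|+|v_{k+1}|)$, which follows from \eqref{it} and the Lipschitz continuity of $\n g$ on $B$. Moreover, for every $\Lambda>1$ the definition of $D_n$ gives
\begin{equation}\label{E3}
\sum_{T\le n<\Lambda T}|v_n|^2\le\frac{\Lambda T+\alpha}\alpha\big(\E(T)-\E(\Lambda T)\big).
\end{equation}

\textbf{Step II. Proof of (i).} Since $\alpha>3/2$, there is a rational $\kappa\in(\frac14,\frac12)$ such that $p=\alpha/(\kappa+\frac12)>2$. Choose $\delta>0$ with $(2+\delta)(1-2\kappa)<1$. We verify \eqref{rec}.

Fix $\Lambda\in(1,2)$ and a small $\ep>0$. Below, $C$ may depend on $\ep$ but $c$ does not. For large $T$ let $e=e_T$, and note that $e^{2\kappa-1}=o(T)$. Take $V$ from Theorem \ref{TV} and put $\Psi_n=\ip{V(y_n)}{w_n}$. By \eqref{it} and \eqref{dd},
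\[
\Delta\Psi_n=\ip{V(y_{n+1})-V(y_n)}{d_n+G_n}-\ip{V(y_n)}{G_n}-\tau_{n+1}\ip{V(y_n)}{v_{n+1}}.
\]
Use \eqref{V1}, the Lipschitz bound on $V$, and $|d_n|,|v_{n+1}|\le|v_n|+2|G_n|$. For $n\ge T$ we get
\[
\ip{V(y_n)}{G_n}\le-\Delta\Psi_n+(\kappa+c\ep)|v_n|^2+C\gamma_n^2+C\nu(e)^2/T^2 .
\]
On the other hand, $\E(n)\le e$ and $e^\kappa|G_n|\le e+e^{2\kappa-1}|G_n|^2$. So \eqref{V2} and \eqref{E1} give
\[
\ip{V(y_n)}{G_n}\ge\E(n)-\tfrac12|v_n|^2-c\ep(e+|v_n|^2)-Ce^{2\kappa-1}\gamma_n^2 .
\]
Combining the two bounds,
\begin{equation}\label{vir}
\E(n)\le(\kappa+\tfrac12)|v_n|^2+c\ep(e+|v_n|^2)+Ce^{2\kappa-1}\gamma_n^2+C\nu(e)^2/T^2-\Delta\Psi_n .
\end{equation}

By \eqref{E3} there are integers $k\in[T,(1+\ep)T]$ and $l\in[(\Lambda-\ep)T,\Lambda T)$ with $|v_k|^2+|v_{k+1}|^2+|v_l|^2\le Ce$. Then \eqref{E2} gives $e^{2\kappa-1}\sum_{n\ge k}\gamma_n^2=o(T)e$. Also
\[
|\Psi_k|+|\Psi_l|\le C\nu(e)\sqrt e\le\ep Te+C\nu(e)^2/T .
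\]
Sum \eqref{vir} over $k\le n<l$, use $\E(n)\ge\E(\Lambda T)$ and \eqref{E3}, and divide by $T$. We obtain \eqref{rec} with $c\ep$ in place of $\ep$ and $C\nu$ in place of $\nu$. Hence Lemma \ref{Labs} applies.

By \eqref{E3} and the Cauchy--Schwarz inequality, $\sum_{T\le n<2T}|v_n|\le CT\sqrt{\E(T)}$. Therefore $\sum|v_n|<\infty$. The limit of $(x_n)$ is critical because $G_n\to0$.

\textbf{Step III. Proof of (ii) and (iii).} Here we return to the original function $g$, so that $G_n=s\n g(y_n)$. If $y_n\in B$ for large $n$, then $x_n$ eventually lies in a fixed ball, and $|\Delta v_n|\le\tau_n|v_n|+|G_n|\le Cs$ for large $n$. For every integer $j\ge1$ we then have $|x_{n+j}-x_n-jv_n|\le Cj^2s$. Taking $j$ of order $s^{-1/2}$ gives $\limsup|v_n|\le C\sqrt s$, which proves (ii).

For (iii), choose a ball $B$ that contains the $1$-neighborhood of $\{g\le g(x_0)+1\}$, and take the corresponding $\ep_0$. Fix $k\ge1$ with $\tau_k\le\ep_0^2$. Since $\beta_0=0$, we have $v_n=O(s)$ and $y_n=x_0+O(s)$ for $1\le n\le k+4$. So for small $s$ the hypotheses of Lemma \ref{Len} hold with $\ep=\ep_0$ and $l=k+1$. If they hold for some $l$, then \eqref{L2} and $\gamma_l=O(s)$ give
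\[
sg(y_l)+\tfrac14|v_l|^2\le sg(x_0)+O(s^2),
\]
uniformly in $l$. For small $s$ it follows that $g(y_l)\le g(x_0)+1$ and $v_l=O(\sqrt s)$. Hence $v_{l+4}$ and $y_{l+4}-y_l$ are $O(\sqrt s)$, and the hypotheses hold for $l+1$. By induction, $y_n\in B$ and $v_n=O(\sqrt s)$ for all $n\ge1$, and (i) applies.
\end{proof}

\section{Convergence rates and the limits of the parameter range}

\subsection{Convergence rates}

The rates of \cite{L} for {\L}ojasiewicz exponents in $[\frac12,1)$ persist in the larger range of Theorem \ref{T1}. For $\beta=1$ we obtain an upper bound of the accelerated order, relative to the limiting critical value.

\begin{corollary}
(a) In Theorem \ref{T1}, suppose that $\varphi(t)=Kt^{1-\theta}$ with $\theta\in[\frac12,1)$. If $\theta=\frac12$, then $x_n$ and $g(y_n)$ converge linearly. If $\theta>\frac12$, then
\[
|g(y_n)-g(x^*)|=O\big(n^{-\frac1{2\theta-1}}\big),\qquad|x_n-x^*|=O\big(n^{-\frac{1-\theta}{2\theta-1}}\big).
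\]
(b) In Theorem \ref{T2}, the limit $x^*$ satisfies
\[
g(y_n)\le g(x^*)+o(n^{-2}),\qquad\sum_{k\ge n}|\n g(y_k)|^2=o(n^{-2}).
\]
\end{corollary}

\begin{proof}
(a) Lemma \ref{Ldec} and \eqref{kl} give $\E_n-\E_{n+1}\ge c\E_n^{2\theta}$. For $\theta=\frac12$ this is linear decay. For $\theta>\frac12$ it implies that $\E_n^{1-2\theta}$ increases by at least a positive constant at each step. Moreover $|g(y_n)-g(x^*)|\le C\E_n$, and \eqref{len} gives $|x_n-x^*|\le C\E_n^{1-\theta}$.

(b) By \eqref{E3}, some $k\in[T,2T]$ satisfies $|v_k|^2+|v_{k+1}|^2\le C\E(T)$. So \eqref{E2} gives $\sum_{n\ge2T}\gamma_n^2\le C\E(T)=o(T^{-2})$. Now use \eqref{E1}.
\end{proof}

\subsection{Counterexamples}

The first example uses a cycle on the roots of unity, an idea taken from the work of Goujaud, Taylor and Dieuleveut \cite{GTD} on the heavy ball method. Since the coefficients $\beta_n$ vary and $\beta_0=0$, we also have to steer the iterates onto the cycle. A third coordinate serves this purpose.

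\begin{theorem}\label{TC}
Let $\alpha>0$, $\beta\in(0,1]$ and $sL_g>h^*(\beta)$. There are a coercive real analytic function $g:\R^3\to\R$ with $L_g$-Lipschitz gradient, and starting points, for which the sequence generated by \eqref{alg} is bounded and $\liminf|x_{n+1}-x_n|>0$.
\end{theorem}

\begin{proof}
We again take stepsize $1$ and Lipschitz constant $h=sL_g$, and we identify $\R^3$ with $\mathbb C\times\R$.

\textbf{Step I. The cycle.} For an integer $K\ge2$ put
\[
\phi=2\pi/K,\qquad\xi_n=\exp(in\phi),\qquad\eta_n=\xi_n+\beta(\xi_n-\xi_{n-1})=\eta_0\xi_n,\qquad\chi=1-\xi_1/\eta_0 .
\]
Then $\xi_{n+1}=\eta_n-\chi\eta_n$. We can choose $K$ so that
\begin{equation}\label{cyc}
2h\,|\mathrm{Im}\,\chi|\cot(\phi/2)<h^2-|\chi|^2 .
\end{equation}
Indeed, if $h>2(1+\beta)/(1+2\beta)$, take $K=2$; then $\chi=2(1+\beta)/(1+2\beta)$. If $h>4(1-\beta)$, take $K$ large; then $\chi=-i(1-\beta)\phi+O(\phi^2)$, and the two sides of \eqref{cyc} tend to $4h(1-\beta)$ and $h^2$.

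Prescribe the value $0$ and the gradient $\chi\eta_k$ at each point $\eta_k$. For two distinct points at angle $\phi'$, the inequalities \eqref{int} in the two directions amount to
\[
2h\,|\mathrm{Im}\,\chi|\,|\sin\phi'|\le(h^2-|\chi|^2)(1-\cos\phi').
\]
By \eqref{cyc} this holds strictly.

\textbf{Step II. The third coordinate.} For $0<\mu<\min\{h,1\}$, let $z_n$ and $\zeta_n$ be the sequences $x_n$ and $y_n$ generated by \eqref{alg} for $\frac\mu2z^2$, with $z_0=z_{-1}=1$. Each $\zeta_n$ is a polynomial of degree exactly $n$ in $\mu$. So we can fix $\mu$ such that the $\zeta_n$ are nonzero and pairwise distinct.

Consider the recursion
\begin{equation}\label{pert}
\epsilon_{n+1}=(1-\mu)\big(\epsilon_n+\beta_n(\epsilon_n-\epsilon_{n-1})\big)+f_n .
\end{equation}
By \eqref{stab}, its linear part is a uniform contraction in a suitable norm for large $n$. Hence $z_n,\zeta_n\to0$. Moreover there is $C_1$ such that, for all large $n_0$ and all $n\ge n_0$,
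\begin{equation}\label{iss}
|\epsilon_n|\le C_1\Big(|\epsilon_{n_0}|+|\epsilon_{n_0-1}|+\sup_{n_0\le j<n}|f_j|\Big).
\end{equation}

\textbf{Step III. The function.} Let $O_k$ be the disc of radius $r$ about $\eta_k$, and let
\[
q_k(y)=\ip{\chi\eta_k}{y-\eta_k}+\tfrac\mu2|y-\eta_k|^2 .
\]
Fix $r<\min\{1,|\xi_1-\xi_0|\}$ so small that the $K$ discs are disjoint and that the values and gradients of the $q_k$ satisfy \eqref{int} on their union. This is possible by Step I and because $\mu<h$.

Put $\eta_n'=\xi_n+\beta_n(\xi_n-\xi_{n-1})$. Given $n_0$, $A$ and $R$, let $Z$ be the $1$-neighborhood of $\{A\zeta_n:n\ge n_0\}$, and prescribe the following data:
\begin{itemize}
\item[(a)] at $(\eta_n',A\zeta_n)$, for $0\le n<n_0$, the value $\frac\mu2(A\zeta_n)^2$ and the gradient $(\eta_n'-\xi_{n+1},\mu A\zeta_n)$;
\item[(b)] on $O_k\times Z$, the values and gradients of $q_k(y)+\frac\mu2z^2$;
\item[(c)] outside the ball of radius $R$, the values and gradients of $\frac\mu2|\cdot|^2$.
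\end{itemize}
For two points of type (a) or (b), the third coordinates $z,z'$ add $\frac{h^2-\mu^2}{4h}|z-z'|^2$ to the slack in \eqref{int}. The contribution of the planar coordinates is bounded independently of $A$, and it is nonnegative if both points are of type (b). If one of the two distinct points is of type (a), then $|z-z'|\to\infty$ uniformly as $A\to\infty$. So \eqref{int} holds for large $A$.

For a point $p$ of type (c) and a point of type (a) or (b), the slack is $\frac{h^2-\mu^2}{4h}|p|^2+O(|p|)$, which is positive for large $R$. Two points of type (c) satisfy \eqref{int} because $\mu<h$. The data therefore extend to a function $g_0$ with $h$-Lipschitz gradient.

Let $g$ be the convolution of $g_0$ with a Gaussian of small variance. It is real analytic and coercive, its gradient is $h$-Lipschitz, and $\ep'=\sup|\n g-\n g_0|$ is as small as we wish.

\textbf{Step IV. The iterates.} Put $\bar x_n=(\xi_n,Az_n)$, and start from $\bar x_0$ and $\bar x_{-1}$. By (a), the iterates for $g_0$ equal $\bar x_n$ up to $n=n_0$. Let $x_n$ be the iterates for $g$, and let $\epsilon_n=x_n-\bar x_n$. Then $\epsilon_{n_0}$ and $\epsilon_{n_0-1}$ tend to $0$ with $\ep'$. For $n\ge n_0$, as long as $y_n\in O_n\times Z$, the recursion \eqref{pert} holds with $|f_n|\le2|\beta_n-\beta|+\ep'$.

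Choose first $n_0$ large, then $A$ and $R$, and finally $\ep'$ small. By \eqref{iss} and induction, $|\epsilon_n|\le r/10$ and $y_n\in O_n\times Z$ for all $n\ge n_0$. Hence $(x_n)$ is bounded, and $|x_{n+1}-x_n|\ge|\xi_1-\xi_0|-r/5>0$ for $n\ge n_0$.
\end{proof}

In this example both $g$ and $H$ are analytic, so they have the KL property everywhere. For $\beta=1$ the example shows that the condition on the increments in Theorem \ref{T2}(i) cannot be dropped. It also shows that $s_0$ in (ii) cannot be chosen in terms of the Lipschitz constant alone. We show next that the condition $\alpha>3/2$ is necessary for finite length.

\begin{proposition}
Let $\beta=1$, $0<\alpha\le3/2$, $g(x)=x^4/4$ on $\R$, and $x_0\ne0$. Then $\sum_n|x_{n+1}-x_n|=\infty$ for all small $s$.
\end{proposition}

\begin{proof}
The boundedness argument for Theorem \ref{T2}(iii) is valid for every $\alpha>0$. So for small $s$ we have $sy_n^2<1$ for all $n$. Multiplying the iterates by $\sqrt s$, we may assume that $s=1$ and $|y_n|<1$. If $x_n=x_{n-1}=0$ for some $n\ge1$, backward induction gives $x_0=0$. Hence $\Phi_n=y_n^4/4+v_n^2/2>0$ for $n\ge1$.

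Suppose that $\sum|v_n|<\infty$. Then $\Phi_n\to0$. Since $y_n=O(\Phi_n^{1/4})$ and $v_n=O(\Phi_n^{1/2})$, the relations \eqref{it} give
\begin{align}
\Delta\log\Phi_n&=-\tau_nv_n^2/\Phi_n+O(\Phi_n^{1/2}+n^{-2}),\label{q1}\\
\Delta(y_nv_n)&=3v_n^2-4\Phi_n+O(\Phi_n^{5/4}+\Phi_n^{3/4}/n).\notag
\end{align}
It follows that
\begin{align}
\Delta\big(y_nv_n\Phi_n^{-1/2}\big)&=3v_n^2\Phi_n^{-1/2}-4\Phi_n^{1/2}+O(\Phi_n^{3/4}+\Phi_n^{1/4}/n),\label{q2}\\
\Delta\big(\tau_ny_nv_n/\Phi_n\big)&=\tau_n\big(3v_n^2/\Phi_n-4\big)+O(\Phi_n^{1/4}/n+\Phi_n^{-1/4}/n^2).\label{q3}
\end{align}
The sequence $y_nv_n\Phi_n^{-1/2}$ is bounded and $v_n^2\Phi_n^{-1/2}\le\sqrt2|v_n|$. So summing \eqref{q2} gives $\sum\Phi_n^{1/2}<\infty$. Then \eqref{q1} and $v_n^2\le2\Phi_n$ give $\Phi_n\ge cn^{-2\alpha}\ge cn^{-3}$.

Consequently the errors in \eqref{q3} are summable and $\tau_ny_nv_n/\Phi_n$ is bounded. Inserting \eqref{q3} into \eqref{q1} yields $\log\Phi_n=-\frac{4\alpha}3\log n+O(1)$. Thus $\Phi_n^{1/2}\ge c/n$, a contradiction.
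\end{proof}

\section{Conclusions}

For $\beta<1$, the supremum of the stepsizes for which \eqref{alg} converges under the KL property is $h^*(\beta)/L_g$. For $\beta=1$, no stepsize depending only on $L_g$ is sufficient. For each smooth tame coercive function and each starting point, however, all small stepsizes give convergence with finite length when $\alpha>3/2$.

Some questions remain open. We have not decided the boundary case $sL_g=h^*(\beta)$. The thresholds $\alpha>3/2$ for \eqref{alg} and $\alpha>2$ for \eqref{ode} are optimal for finite length, but we do not know the optimal thresholds for convergence alone. Finally, our results for $\beta=1$ use tameness in an essential way, and we make no claim for functions that only have the KL property.

\appendix
\section{Appendix}
\subsection{The second order continuous dynamical system}

\begin{theorem}
Let $g$ be tame, with locally Lipschitz gradient, and let $\alpha>2$. Every bounded solution $x:[t_0,\infty)\to\R^m$ of \eqref{ode}, with $t_0>0$, satisfies $\int_{t_0}^\infty|\dot x|\,dt<\infty$ and converges to a critical point $x^*$ of $g$. Moreover
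\[
0\le\tfrac12|\dot x(t)|^2+g(x(t))-g(x^*)=o(t^{-2}).
\]
\end{theorem}

\begin{proof}
Let $B$ be a closed ball containing the trajectory. The energy $\E(t)=\frac12|\dot x|^2+g(x)$ is bounded from below and satisfies $\dot\E=-\frac\alpha t|\dot x|^2$. Subtracting a constant from $g$, we may assume that $\E$ decreases to $0$. For $\Lambda>1$ we have
\begin{equation}\label{c1}
\int_T^{\Lambda T}|\dot x|^2dt\le\frac{\Lambda T}\alpha\big(\E(T)-\E(\Lambda T)\big).
\end{equation}
Choose a rational $\kappa\in(\frac12,1)$ with $p=\alpha/(\kappa+\frac12)>2$, and take $\delta=1$. Fix $\Lambda\in(1,2)$ and a small $\ep>0$, and let $e=e_T$. As before, $C$ may depend on $\ep$ but $c$ does not.

Let $\chi$ be a cutoff function supported in $[T,3T]$, equal to $1$ on $[(1+\ep)T,2T]$, with $0\le\chi\le1$ and $|\dot\chi|\le C/T$. Multiply \eqref{ode} by $\chi^2\n g(x)$ and integrate by parts. Since $|\frac d{dt}\n g(x)|\le C|\dot x|$ almost everywhere, we get
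\[
\int\chi^2|\n g(x)|^2dt\le C\int_T^{3T}|\dot x|^2dt+\frac CT\int\chi|\n g(x)||\dot x|\,dt .
\]
By Young's inequality and \eqref{c1},
\begin{equation}\label{c2}
\int_{(1+\ep)T}^{2T}|\n g(x)|^2dt\le CTe .
\end{equation}

Take $V$ from Theorem \ref{TV}. The function $V\circ x$ is locally Lipschitz, and \eqref{V1} gives, almost everywhere,
\[
\frac d{dt}\ip{V(x)}{\dot x}\le(\kappa+\ep)|\dot x|^2-\frac\alpha t\ip{V(x)}{\dot x}-\ip{V(x)}{\n g(x)}.
\]
For $t\ge T$ we have $-\frac12|\dot x|^2\le g(x)\le e$. Hence \eqref{V2} yields
\[
\E(t)\le(\kappa+\tfrac12)|\dot x|^2+c\ep(e+|\dot x|^2)+e^{2\kappa-1}|\n g(x)|^2+C\frac{\nu(e)^2}{T^2}-\frac d{dt}\ip{V(x)}{\dot x}.
\]
By \eqref{c1}, there are $t_1\in[(1+\ep)T,(1+2\ep)T]$ and $t_2\in[(\Lambda-\ep)T,\Lambda T]$ with $|\dot x(t_i)|^2\le Ce$. Integrate the last inequality over $[t_1,t_2]$. The boundary terms are at most $C\nu(e)\sqrt e\le\ep Te+C\nu(e)^2/T$. The gradient term is $o(T)e$, by \eqref{c2} and because $e^{2\kappa-1}\to0$. Using \eqref{c1} and dividing by $T$, we obtain \eqref{rec} with $c\ep$ and $C\nu$ in place of $\ep$ and $\nu$.

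Lemma \ref{Labs} and the bound $\int_T^{2T}|\dot x|\,dt\le CT\sqrt{\E(T)}$ now give finite length and $\E(t)=o(t^{-2})$. The limit $x^*$ is critical by \eqref{c2}. Since $\liminf|\dot x|=0$, we have $g(x^*)=0$, which proves the last assertion.
\end{proof}

The condition $\alpha>2$ is optimal for finite length. For $g(x)=x^2/2$, the Bessel solution $x(t)=t^{(1-\alpha)/2}J_{(\alpha-1)/2}(t)$ oscillates with amplitude of order $t^{-\alpha/2}$ and asymptotic period $2\pi$. Its length is therefore infinite when $\alpha\le2$.

\end{document}
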